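\documentclass{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bp}{\noindent\textbf{Proof. }}
\newcommand{\ep}{\hspace{\stretch{1}}$\square$\medskip}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\iJ}{\mathcal{J}}
\newcommand{\iS}{\mathcal{S}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title{Sierpi\'nski's extension problem for arbitrary groups and for
Polish group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that every nonzero $\sigma$-finite left invariant or two-sided
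invariant measure on an uncountable group has a proper extension with
the same invariance. This settles Sierpi\'nski's extension problem for
arbitrary groups. We also settle it for all Borel actions of Polish
groups: an invariant $\sigma$-finite measure whose domain contains the
Borel sets has a proper invariant extension unless it already measures
every set. Finally, every uncountable group contains a Vitali set that
is nonmeasurable for all nonzero $\sigma$-finite left quasi-invariant
measures, which answers a question of Kharazishvili. None of these
results needs an additional set-theoretic hypothesis.
\end{abstract}

\insert\footins{\footnotesize{MSC codes: Primary 28C10; Secondary 28A12,
28D15, 03E15}}
\insert\footins{\footnotesize{Key Words: invariant extension, maximal
measure, Polish group, absolutely nonmeasurable set, $\sigma$-finite}}

\section*{Introduction}

A measure that is not defined on all subsets of its space can always be
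extended to one more set. If the measure is to remain invariant under a
group, then all translates of the new set must be added at the same
time, and it is no longer clear that an extension exists. In the 1930s
Sierpi\'nski asked whether Lebesgue measure has a maximal isometry
invariant extension (see \cite{Sz}). Hulanicki \cite{Hu} showed that it
has none, provided that no cardinal up to the continuum is real-valued
measurable. This assumption was removed by Kharazishvili \cite{Kh1} for
translations, and by Ciesielski and Pelc \cite{CP} for the full isometry
group of $\RR^n$. The problem makes sense for every group action.

\begin{definition}\upshape
Let a group $\Ga$ act on a set $X$, and let $\mu$ be a measure whose
domain is a $\Ga$-invariant $\sigma$-algebra on $X$. We call $\mu$
\emph{invariant} if $\mu(gE)=\mu(E)$ for all $g\in\Ga$ and all
measurable $E$, and \emph{quasi-invariant} if $\mu(E)=0$ implies
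$\mu(gE)=0$. An invariant measure is \emph{maximal} if it has no proper
invariant extension.
\end{definition}

Pelc \cite{Pe} proved that an uncountable abelian group carries no
maximal nonzero $\sigma$-finite invariant measure, and Kharazishvili
obtained the same for solvable groups (see \cite{Kh2}). Groups of
algebraic transformations of $\RR^n$ were treated by Ciesielski
\cite{Ci}, countable groups by Krawczyk and Zakrzewski \cite{KZ}, and
topological groups by Zakrzewski \cite{Za1}; see \cite{Za2} for a
survey. For an abstract group the problem reads as follows
(\cite{Pe}, \cite{Kh3}).

\begin{question}\label{q1}
(Pelc) Does every nonzero $\sigma$-finite left invariant measure on an
uncountable group have a proper left invariant extension?
\end{question}

A companion problem concerns sets that no extension can reach. A subset
of a group is \emph{absolutely nonmeasurable} if it is not in the domain
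of any nonzero $\sigma$-finite left quasi-invariant measure.
Kharazishvili constructed such sets in all uncountable solvable groups
(see \cite{Kh2}, \cite{Kh3}).

\begin{question}\label{q2}
(Kharazishvili) Does every uncountable group contain an absolutely
nonmeasurable set?
\end{question}

We answer both questions in the affirmative. Our main result, Theorem
\ref{main}, is an extension theorem for group actions that assumes
nothing about the algebraic structure of the group. It answers Question
\ref{q1}, and it also applies to two-sided invariance, and to invariance
under any group of Borel bijections of $\RR^n$ containing the
translations. From it we derive Theorem \ref{polish}, a complete
solution of Sierpi\'nski's problem for Borel measures and Borel actions
of Polish groups. Question \ref{q2} is answered by Theorem \ref{vitali}.
We then give examples of maximal measures which show that the two
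natural weakenings of the hypothesis of Theorem \ref{main} do not
suffice, the second one under $2^{\aleph_1}=\aleph_2$.

Two earlier results are particularly close to ours. For left
translations alone, an answer to Question \ref{q1} can also be extracted
from a partition of groups due to Protasov \cite{Pr1}, \cite{Pr2},
although we have not seen this consequence stated. That argument needs a
free action; see Remark \ref{rem}. As for Question \ref{q2}, Solecki
\cite{So1}, \cite{So2} found sets, and even Vitali sets, that are
nonmeasurable for all invariant extensions of a given invariant measure.
Our set does not depend on the measure.

The method comes from the work of Elekes and Keleti \cite{EK} on the
Liouville numbers. They contradict $\sigma$-finiteness by producing
uncountably many disjoint sets of positive measure. To do so they pass
to a compact set of positive measure whose differences avoid a dense
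set, and then separate continuum many of its translates by a Cantor
scheme. In Section \ref{s:polish} we carry this argument over to group
actions, where it gives continuum many transformations that disagree at
every point of a compact set of positive measure. The new step is to
show that such a family is incompatible with maximality. We use its
members as codes for all elements of the group, and thereby cut the
space into countable pieces that every element almost preserves. The
cutting is done in stages of decreasing cardinality, an idea that goes
back to Davies \cite{Da}.

Measures are countably additive, and need not be defined on singletons.
As in \cite{EK}, the domain of a \emph{Borel measure} is allowed to be
larger than the Borel $\sigma$-algebra. A set is \emph{null} if it is
contained in a measurable set of measure zero. For $L\subset\Ga$ and
$A\subset X$ we write $LA=\{ga:g\in L,\ a\in A\}$, and the sets $gA$ are
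the \emph{translates} of $A$. Countable means at most countable. We use
two standard facts about a nonzero $\sigma$-finite measure: every
disjoint family of sets of positive measure is countable, and there is a
probability measure with the same domain and the same null sets.

\section{Uncountable groups}\label{s:main}

We begin with the answer to Question \ref{q1} and to its two-sided
version.

\begin{theorem}\label{groups}
Let $G$ be an uncountable group. Every nonzero $\sigma$-finite left
invariant measure on $G$ has a proper left invariant extension. The same
holds for two-sided invariance, and more generally for invariance under
any group $\Ga$ of permutations of $G$ that contains the left
translations and satisfies $\card\Ga=\card G$.
\end{theorem}

Given a quasi-invariant measure on $X$, call a set $A\subset X$
\emph{negligible} if for every countable $L\subset\Ga$ all measurable
subsets of $LA$ are null. Theorem \ref{groups} is the case of the next
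theorem in which $S$ is the set of left translations, so that $X_S=G$.

\begin{theorem}\label{main}
Let an uncountable group $\Ga$ act on a set $X$, and let $\mu$ be a
$\sigma$-finite quasi-invariant measure on $X$. Let $S\subset\Ga$
satisfy $\card S=\card\Ga$, and put
\[
X_S=\{x\in X:\textrm{the map } s\mapsto sx
\textrm{ is countable-to-one on } S\}.
\]
Then $X_S$ is a countable union of negligible sets. In particular, if
$\mu$ is invariant and $X_S$ is not null, then $\mu$ is not maximal.
\end{theorem}

The last assertion follows from the first by a classical construction of
Szpilrajn (Marczewski) \cite{Sz}. Indeed, one of the negligible sets is
not null, and the following lemma applied to it gives a proper
extension.

\begin{lemma}\label{ext}
If $A$ is negligible for a quasi-invariant measure $\mu$, then $\mu$ has
a quasi-invariant extension $\nu$ with $\nu(A)=0$. If $\mu$ is invariant
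then so is $\nu$.
\end{lemma}

\bp
Let $\iS$ be the domain of $\mu$, and let $\iJ$ consist of the sets
covered by countably many translates of $A$. This is an invariant
$\sigma$-ideal whose measurable members are null. Hence the formula
$\nu(E\triangle N)=\mu(E)$, where $E\in\iS$ and $N\in\iJ$, gives a
well-defined measure on the $\sigma$-algebra of all such sets
$E\triangle N$. It has the required properties.
\ep

For the rest of the proof fix a $\sigma$-finite quasi-invariant measure
$\mu$. Call a set \emph{small} if it is a countable union of negligible
sets. The small sets form an invariant $\sigma$-ideal containing the
null sets; we allow $X$ itself to be small. In this section
\emph{almost every} means outside a small set. A set $A$ is \emph{almost
invariant} if $gA\setminus A$ is small for every $g\in\Ga$, or
equivalently, if $gA\triangle A$ is small for every $g\in\Ga$. The
almost invariant sets form a $\sigma$-algebra containing the small sets.

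An equivalence relation $\sim$ on a set $Y\subset X$ is \emph{stable} if
for every $g\in\Ga$ we have $gx\sim x$ for almost every $x\in Y$. Here
$gx\sim x$ includes the statement that $gx\in Y$, and the exceptional
set may depend on $g$.

We need two more lemmas. The first holds for an arbitrary group $\Ga$,
and it is the only place in the proof where $\sigma$-finiteness is used.

\begin{lemma}\label{hull}
\begin{enumerate}[(i)]
\item For every $A\subset X$ there is a countable subgroup $L$ of $\Ga$
such that $LA$ is almost invariant.
\item Every almost invariant set differs from a measurable set by a
small set.
\item Every disjoint family of almost invariant sets that are not small
is countable.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{descent}
Under the assumptions of Theorem \ref{main}, let $L_0$ be a countable
subgroup of $\Ga$ such that $Y=L_0X_S$ is almost invariant. Then there
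is a stable equivalence relation on $Y$ with countable classes.
\end{lemma}

We first deduce the theorem and then prove the lemmas.

\medskip

\bp
(Theorem \ref{main}) Choose $L_0$ by Lemma \ref{hull} \textit{(i)}, and
let $Y$ and $\sim$ be as in Lemma \ref{descent}. The set $Y\supset X_S$
is a countable union of sets that meet each class in at most one point.
So it is enough to prove that every such set $A\subset Y$ is small.

Take a countable subgroup $L$ such that $W=LA$ is almost invariant.
Passing to a larger countable subgroup changes $W$ by a small set only,
so we may assume that $L\supset L_0$. Then every $L$-orbit in $W$ meets
$X_S$.

We claim that for every $g\in\Ga$ the set
\[
Z_g=\{x\in W: gx\notin Lx\}
\]
is small. For $x\in W$ choose $a(x)\in A\cap Lx$. We have $x\sim a(x)$
outside the small set $\bigcup_{h\in L}h\{a\in A: ha\not\sim a\}$.
Therefore almost every $x\in W$ satisfies $gx\in W$ and
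\[
a(x)\sim x\sim gx\sim a(gx).
\]
For these $x$ we get $a(x)=a(gx)$, and so $gx\in Lx$. This proves the
claim. If $B\subset W$ is $L$-invariant then $gB\setminus B\subset
gZ_g$. Thus every $L$-invariant subset of $W$ is almost invariant.

Choose distinct elements $s_\al\in S$ for $\al<\om_1$. If $x\in W\cap
X_S$, then only countably many $s_\al$ send $x$ into the countable set
$Lx$, so $x\in Z_{s_\al}$ for some $\al$. It follows that the small
$L$-invariant sets $LZ_{s_\al}$ cover $W$. Define $r:W\to\om_1$ by
\[
r(x)=\min\{\al: x\in LZ_{s_\al}\}.
\]
The fibres of $r$ are small, and $r^{-1}(U)$ is almost invariant for
every $U\subset\om_1$.

We finish with Ulam's matrix \cite{Ul}. For $\beta<\om_1$ fix an
injection $e_\beta:\beta\to\NN$, and put
$U_{n,\al}=\{\beta:\al<\beta<\om_1,\ e_\beta(\al)=n\}$. For fixed $\al$
these sets cover all but countably many points of $\om_1$. For fixed $n$
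they are pairwise disjoint. Suppose that $W$ is not small. Then for
every $\al$ there is an $n$ such that $r^{-1}(U_{n,\al})$ is not small.
The same $n$ occurs for uncountably many $\al$, which contradicts Lemma
\ref{hull} \textit{(iii)}. Hence $W$ is small, and so is $A$.
\ep

\bp
(Lemma \ref{hull}) \textit{(i)} Take a maximal disjoint family of
measurable sets of positive measure, each covered by countably many
translates of $A$. The family is countable. Hence its union $W$ is
measurable, and $W\subset LA$ for a countable subgroup $L$. By
maximality,
\begin{equation}\label{max}
\mu(E\setminus W)=0 \textrm{ whenever } E\subset MA
\textrm{ is measurable and } M\subset\Ga \textrm{ is countable.}
\end{equation}
In particular $gW\setminus W$ is null for every $g$, and then so is
$W\setminus gW$.

The set $A\setminus W$ is negligible. Indeed, let $E\subset M(A\setminus
W)$ be measurable, where $M$ is countable. Then $E\setminus W$ is null
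by (\ref{max}), and $E\cap W\subset\bigcup_{g\in M}(W\setminus gW)$ is
null as well. Consequently
\[
LA\setminus W\subset L(A\setminus W)\cup(LW\setminus W)
\]
is small. Since $W$ is almost invariant, so is $LA$.

\medskip

\textit{(ii)} If $A$ is almost invariant then $LA\setminus A$ is small.
So, with $W$ as above, $A\triangle W$ is small.

\medskip

\textit{(iii)} Suppose that $A_\al$ $(\al<\om_1)$ are disjoint, almost
invariant and not small. Choose measurable sets $W_\al$ such that
$A_\al\triangle W_\al$ is small. The sets
$W_\al\setminus\bigcup_{\beta<\al}W_\beta$ are measurable and pairwise
disjoint. Each differs from the corresponding $A_\al$ by a small set, so
none of them is null. This contradicts $\sigma$-finiteness.
\ep

\bp
(Lemma \ref{descent}) The relation with the single class $Y$ is stable,
and an intersection of countably many stable relations is stable. It is
therefore enough to prove the following.

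\begin{quote}
Every stable relation $\sim$ on $Y$ has a stable refinement in which
each uncountable $\sim$-class $C$ is divided into classes of cardinality
less than $\card C$.
\end{quote}

\noindent
Indeed, apply this repeatedly and intersect the resulting sequence of
relations. There is no infinite decreasing sequence of cardinals, so the
class of each point becomes countable after finitely many steps.

Let $\sim$ be stable. Call $A\subset Y$ \emph{thin} if $\card(A\cap
C)<\card C$ for every uncountable class $C$. Take a maximal disjoint
family $\{Y_i\}$ of thin, almost invariant subsets of $Y$ that are not
small. By Lemma \ref{hull} \textit{(iii)} it is countable, so
$Z=Y\setminus\bigcup_i Y_i$ is almost invariant.

First we show that
\begin{equation}\label{thin}
\textrm{every thin subset of } Z \textrm{ is small.}
\end{equation}
Let $A\subset Z$ be thin, and let $L$ be a countable subgroup such that
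$LA$ is almost invariant. Put
\[
A'=\{ha: h\in L,\ a\in A,\ ha\in Z,\ ha\sim a\}.
\]
As $\sim$ is stable and $Z$ is almost invariant, $LA\setminus A'$ is
small. So $A'$ is almost invariant. It is also thin, since
$\card(A'\cap C)\le\aleph_0\cdot\card(A\cap C)$ for every class $C$. By
the maximality of $\{Y_i\}$ the set $A'$ is small, and it contains $A$.
This proves (\ref{thin}).

Next we use $S$ to code the elements of $\Ga$ by pairs of points. Fix a
surjection $\varphi:S\to\Ga$. For $x\in X_S$ and $y\in X$ the set
\[
\Ga(x,y)=\{\varphi(s),\ \varphi(s)^{-1}: s\in S,\ sx=y\}
\]
is countable. Let $C$ be an uncountable class. Say that $D\subset C$ is
\emph{saturated} if
\[
x\in D\cap X_S,\quad y,z\in D,\quad g\in\Ga(x,y),\quad gz\in C
\quad\Longrightarrow\quad gz\in D.
\]
Each triple $x,y,z$ forces only countably many points into $D$. Hence
every $D\subset C$ is contained in a least saturated set, and this set
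has cardinality at most $\card D+\aleph_0$. Enumerate
$C=\{c_\xi:\xi<\card C\}$, and for $\al<\card C$ let $C_\al$ be the
least saturated set containing $\{c_\xi:\xi\le\al\}$. These sets
increase with $\al$, and $\card C_\al<\card C$. For $x\in C$ put
\[
\rho(x)=\min\{\al:x\in C_\al\}.
\]

We define the refinement by leaving the countable classes unchanged, and
dividing each uncountable class $C$ into the sets
\[
C\cap Y_i \qquad\textrm{and}\qquad \{x\in C\cap Z:\rho(x)=\al\}.
\]
All of these have cardinality less than $\card C$. It remains to prove
stability. Fix $g\in\Ga$. Since $\sim$ is stable and the countably many
sets $Y_i$ and $Z$ are almost invariant, we only need to show that
$\rho(gx)=\rho(x)$ for almost every $x\in Z$ whose class is uncountable.

Choose $s\in S$ with $\varphi(s)=g$. By a \emph{code} we mean a pair of
points $u,su$ with $u\in X_S$. For every uncountable class $C$ that
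contains a code, choose $\al(C)$ such that $C_{\al(C)}$ contains a code.
The union $A$ of these sets $C_{\al(C)}$ is thin, so $A\cap Z$ is small
by (\ref{thin}). Thus almost every $x\in Z$ satisfies
\[
x\notin A,\qquad gx\sim x,\qquad
hx\sim x \textrm{ and } shx\sim x \textrm{ for all } h\in L_0.
\]
Take such an $x$, and suppose that its class $C$ is uncountable. Since
$x\in L_0X_S$, one of the pairs $hx,shx$ is a code. So $\al(C)$ is
defined, and $x\notin C_{\al(C)}$. For every $\al\ge\al(C)$ the
saturated set $C_\al$ contains a code $u,su$, and
$g,g^{-1}\in\Ga(u,su)$. As both $x$ and $gx$ lie in $C$, this gives
\[
x\in C_\al\iff gx\in C_\al\qquad(\al\ge\al(C)).
\]
Neither point lies in $C_{\al(C)}$, so $\rho(gx)=\rho(x)$, as required.
\ep

An uncountable Polish space has only continuum many Borel bijections, so
Theorem \ref{groups} has the following consequence. It applies, for
example, to the group of all volume preserving Borel bijections of
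$\RR^n$.

\begin{corollary}\label{borel}
Let $G$ be an uncountable Polish group, and let $\Ga$ be any group of
Borel bijections of $G$ containing the left translations. Then no
nonzero $\sigma$-finite $\Ga$-invariant measure on $G$ is maximal.
$\square$
\end{corollary}

\begin{remark}\label{rem}\upshape
The extensions we obtain only add null sets. They have the same measure
algebra as the original measure, with the same action of $\Ga$ on it. In
particular they preserve ergodicity. Theorem \ref{groups}, Corollary
\ref{borel} and Theorem \ref{polish} below also hold, with the same
proofs, for quasi-invariant measures and quasi-invariant extensions.

The other route to the left invariant case is as follows. Protasov
\cite{Pr1}, \cite{Pr2} writes each element of $G$ as a product of coset
representatives along a well-ordered chain of subgroups, and partitions
$G$ according to the number of factors. If $\card G$ has uncountable
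cofinality, the cells of this partition are negligible. Otherwise $G$ is
a countable union of sets of smaller cardinality, and these are
negligible. The argument depends on the way left translations act on
these products. It does not apply to two-sided translations or to
general actions.
\end{remark}

\section{Actions of Polish groups}\label{s:polish}

A measure defined on all subsets of $X$ is trivially maximal. For Polish
groups there are no other maximal $\sigma$-finite Borel measures,
whatever the orbits and stabilizers of the action may be.

\begin{theorem}\label{polish}
Let a Polish group $\Ga$ act in a Borel way on a standard Borel space
$X$, and let $\mu$ be a $\sigma$-finite invariant Borel measure on $X$.
Then $\mu$ is maximal if and only if it is defined on all subsets of
$X$.
\end{theorem}

The set $S$ required by Theorem \ref{main} is supplied by the next
lemma. It adapts the two lemmas of \cite[Section 1]{EK}, and its last
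step is the usual Cantor scheme for Mycielski's theorem
\cite[Thm 19.1]{Ke}.

\begin{lemma}\label{cantor}
Let a Polish group $\Ga$ act continuously on a Polish space $X$, and let
$\mu$ be a $\sigma$-finite Borel measure on $X$. Let $L$ be a countable
dense subgroup of $\Ga$, and suppose that for some $g_0\in\Ga$ the Borel
set
\[
B=\{x\in X:g_0x\notin Lx\}
\]
has positive measure. Then there are a compact set $K\subset B$ with
$\mu(K)>0$ and a set $S\subset\Ga$ of cardinality continuum such that
$s\mapsto sx$ is injective on $S$ for every $x\in K$.
\end{lemma}

\bp
Take a probability measure with the same domain and null sets as $\mu$.
Its restriction to the Borel sets is inner regular with respect to
compact sets \cite[Thm 17.11]{Ke}. So there is a compact $K\subset B$
with $\mu(K)>0$. Put
\[
O=\{(g,h)\in\Ga^2: gx\neq hx \textrm{ for all } x\in K\}.
\]
This set is symmetric and misses the diagonal. It is open because $K$ is
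compact. It is dense because it contains $(g,glg_0)$ for all $g\in\Ga$
and $l\in L$.

Fix a complete compatible metric on $\Ga$. We define nonempty open sets
$U_\sigma\subset\Ga$ for all finite 0--1 sequences $\sigma$, starting
with $U_\emptyset=\Ga$. Suppose that $\sigma$ has length $n$ and
$U_\sigma$ is given. Since $O\cap(U_\sigma\times U_\sigma)$ is open and
nonempty, we can choose $U_{\sigma0}$ and $U_{\sigma1}$ of diameter at
most $2^{-n}$, with closures inside $U_\sigma$, such that
$U_{\sigma0}\times U_{\sigma1}\subset O$. Each infinite 0--1 sequence
determines one point of $\Ga$, and the points determined by two
different sequences form a pair in $O$. Let $S$ be the set of these
points.
\ep

\bp
(Theorem \ref{polish}) Suppose that $\mu$ is maximal. By Lemma \ref{ext}
every negligible set is measurable and has measure zero, and hence the
same is true of every small set. By Lemma \ref{hull} \textit{(ii)} every
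almost invariant set is then measurable.

By a theorem of Becker and Kechris \cite[Thm 5.2.1]{BK}, there is a
Polish topology on $X$ with the given Borel sets for which the action is
continuous. Fix a countable dense subgroup $L$ of $\Ga$. We claim that
\begin{equation}\label{ctbl}
\mu(\{x:gx\notin Lx\})=0 \textrm{ for every } g\in\Ga.
\end{equation}
Otherwise Lemma \ref{cantor} gives a set $S$ with $\card
S=\card\Ga=2^{\aleph_0}$ and a set $K\subset X_S$ of positive measure.
By Theorem \ref{main} the set $K$ is small, hence null, a contradiction.

By (\ref{ctbl}) every $L$-invariant set is almost invariant, and so
measurable. We are left with a problem about a countable group (compare
\cite{KZ}). Choose a function $v:X\to X$ that is constant on every
$L$-orbit and satisfies $v(x)\in Lx$. Then $v^{-1}(E)$ is measurable for
every $E\subset X$. If $\{U_n\}$ is a countable base of $X$, then
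\[
V=\{x:v(x)=x\}=X\setminus\bigcup_n\left(U_n\triangle v^{-1}(U_n)\right),
\]
so $V$ is measurable. Every $E\subset V$ equals $V\cap v^{-1}(E)$, and
is therefore measurable too. Since $X=LV$ and $L$ is countable, every
subset of $X$ is measurable.
\ep

\begin{remark}\label{aefree}\upshape
Together with Vitali's theorem, the case of the isometry group of
$\RR^n$ recovers the solution of Sierpi\'nski's original problem in
\cite{CP}. Theorem \ref{polish} applies equally to the isometry group of
any complete separable metric space, and to the group of all
permutations of $\NN$ acting on $\{0,1\}^\NN$ or on the space of graphs
on $\NN$.

The proof also shows that a maximal $\mu$ satisfies (\ref{ctbl}).
Therefore, if $\Ga$ is uncountable, $\mu\neq0$, and the fixed points of
each $g\neq1$ form a null set, then $\mu$ is not maximal.
\end{remark}

\section{Absolutely nonmeasurable Vitali sets}

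The next theorem, applied to a group acting on itself by left
translations, answers Question \ref{q2}. Note that every uncountable
group has a countably infinite subgroup.

\begin{theorem}\label{vitali}
Let an uncountable group $G$ act freely on a set $X$, and let $H$ be a
countably infinite subgroup of $G$. Then there is a set $V\subset X$
that meets every $H$-orbit in exactly one point and is nonmeasurable for
every nonzero $\sigma$-finite $G$-quasi-invariant measure on $X$.
\end{theorem}

\bp
Passing to a subgroup containing $H$, we may assume that $\card
G=\aleph_1$. Write $G$ as the union of a strictly increasing chain of
countable subgroups $G_\al$ $(\al<\om_1)$, with $G_0=H$ and with unions
taken at limit ordinals. Put $D_\al=G_{\al+1}\setminus G_\al$. The sets
$D_\al$ partition $G\setminus H$, and $gD_\al=D_\al$ for $g\in G_\al$.

Fix $\al$. Enumerate $G_\al=\{g_0,g_1,\ldots\}$, and list the cosets
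$Hg$ contained in $D_\al$ without repetition. These cosets are infinite,
so we can recursively choose a point $a_n$ in the $n$th coset outside
the finite set
\[
\{g_i^{\pm1}a_m: i\le n,\ m<n\}.
\]
Let $A_\al$ be the set of the chosen points. If $g_i\neq1$ and
$g_ia_m=a_n$, then $m\neq n$, and hence $m,n<i$. Thus
\begin{equation}\label{finite}
A_\al\cap gA_\al \textrm{ is finite for every }
g\in G_\al\setminus\{1\}.
\end{equation}
Let $T\subset X$ meet each $G$-orbit in exactly one point, and define
\[
V=\Big(\{1\}\cup\bigcup_{\al<\om_1}A_\al\Big)T.
\]
As the action is free, $V$ meets every $H$-orbit in exactly one point.

Let $\mu$ be a nonzero $\sigma$-finite quasi-invariant measure, and
suppose that $V$ is measurable. We may assume that $\mu(X)=1$. For each
$\gamma<\om_1$ the set $G_\gamma T$ has uncountably many pairwise
disjoint translates, one for each coset $gG_\gamma$. Hence all its
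measurable subsets are null.

We claim that $B=V\cap gV$ is null for every $g\neq1$. Otherwise
$\mu(hB)>0$ for all $h\in G$. Since $G$ is uncountable, there are
$\delta>0$ and distinct $h_0,h_1,\ldots\in G$ with
$\mu(h_iB)\ge\delta$. The set $E$ of points lying in infinitely many of
the sets $h_iB$ then has measure at least $\delta$. Choose $\gamma$ such
that $G_\gamma$ contains $g$ and all the $h_i$. If $x\notin G_\gamma T$,
then $x\in D_\al t$ for some $\al\ge\gamma$ and $t\in T$. The points
$h_i^{-1}x$ are distinct and lie in $D_\al t$, while
\[
B\cap D_\al t=(A_\al\cap gA_\al)t
\]
is finite by (\ref{finite}). So $x\notin E$. Thus $E\subset G_\gamma T$,
and $E$ is null. This contradiction proves the claim.

Consequently any two of the sets $gV$ $(g\in G)$ intersect in a null
set. Since $\mu$ is finite, only countably many of them can have
positive measure. By quasi-invariance $V$ is null. But then so is
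$X=HV$, a contradiction.
\ep

\section{Actions with maximal measures}

We now examine the hypothesis of Theorem \ref{main}. Let $X$ have
cardinality $\aleph_1$, and let $\mu_0$ be the measure, defined on the
countable sets and their complements, that is $0$ on the former and $1$
on the latter. It is invariant under all permutations of $X$. Call a
subset of $X$ a \emph{moiety} if both it and its complement are
uncountable.

If a group of permutations of $X$ acts transitively on the moieties,
then $\mu_0$ is maximal for it. Indeed, a proper invariant extension
would measure some moiety, and so it would give all moieties the same
measure. This is impossible, since $X$ can be divided both into two and
into three moieties.

In particular, let $X$ be a group and let $\Ga$ consist of all its
permutations. Then $\mu_0$ is maximal, although $X_S=X$ for the set $S$
of left translations. So the condition $\card S=\card\Ga$ in Theorem
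\ref{main} cannot be replaced by the uncountability of $S$.

One might also hope that it is enough for any two elements of $S$ to
disagree outside a null set depending on the pair. The next theorem,
with $S=\Ga$, shows that this cannot be proved in ZFC. It should be
compared with Remark \ref{aefree}. The proof is a back-and-forth
construction of the kind familiar from the theory of cofinitary
permutation groups.

\begin{theorem}\label{example}
Assume $2^{\aleph_1}=\aleph_2$. Then there is an uncountable group $\Ga$
of permutations of $X$ for which $\mu_0$ is maximal, and in which every
$g\neq1$ has only countably many fixed points.
\end{theorem}

\bp
Call a group of permutations of $X$ \emph{admissible} if each of its
nonidentity elements has only countably many fixed points. Let $G$ be
admissible with $\card G\le\aleph_1$, and let $A$ and $B$ be moieties.
We will find a permutation $f$ such that $f(A)=B$ and the group
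generated by $G$ and $f$ is admissible. Since there are $\aleph_2$ pairs
of moieties, a recursion of length $\om_2$ then produces an admissible
group that is transitive on the moieties, which proves the theorem.

Write $G$ as the union of a nondecreasing chain of countable subgroups
$G_\al$ $(\al<\om_1)$ with $G_0=\{1\}$. Then write $X$ as the union of
an increasing chain of countable sets $X_\al$ $(\al<\om_1)$ with
$X_0=\emptyset$. In both chains we take unions at limit ordinals, and we
choose the sets $X_\al$ recursively so that
\begin{itemize}
\item $X_\al$ is $G_\al$-invariant and contains the fixed points of all
nonidentity elements of $G_\al$,
\item each of $A$, $X\setminus A$, $B$, $X\setminus B$ meets infinitely
many $G_\al$-orbits contained in $D_\al=X_{\al+1}\setminus X_\al$.
\end{itemize}
Thus $G_\al$ acts freely on $D_\al$.

We define $f$ on each $D_\al$ in $\om$ steps, using an enumeration of
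$D_\al$ by $\NN$. At even steps we assign an image to the first point
that has none, and at odd steps a preimage to the first point that has
none. The assigned point is taken from a $G_\al$-orbit in $D_\al$ that
contains neither the given point nor any point used earlier. By the
second condition above we can do this so that $x\in A$ if and only if
$f(x)\in B$. The result is a permutation $f$ of $X$ with $f(A)=B$ and
$f(D_\al)=D_\al$ for all $\al$.

Consider the multigraph whose vertices are the $G_\al$-orbits in
$D_\al$, with one edge joining $G_\al x$ to $G_\al f(x)$ for each $x\in
D_\al$. Every step of the construction attaches a new vertex, so this
multigraph is a forest.

An element of the group generated by $G$ and $f$ that is not in $G$ can
be written as
\[
w=g_nf^{e_n}\cdots g_1f^{e_1}g_0
\qquad(n\ge1,\ e_i=\pm1,\ g_i\in G),
\]
where $g_i\neq1$ whenever $0<i<n$ and $e_{i+1}=-e_i$. Choose $\beta$
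such that all $g_i$ lie in $G_\beta$, and let $x\in D_\al$ with
$\al\ge\beta$. Applying the factors of $w$ to $x$ one after the other
traces a walk of length $n$ in the forest. Two consecutive steps could
use the same edge only if $e_{i+1}=-e_i$ and $g_i$ fixed a point of
$D_\al$, which is excluded. So the walk does not return to its initial
vertex, and $wx\neq x$. Hence all fixed points of $w$ lie in the
countable set $X_\beta$.
\ep

\section{Concluding remarks}

Theorem \ref{polish} and Corollary \ref{borel} suggest a common
generalization. Suppose that a $\sigma$-finite Borel measure on a
standard Borel space is maximal for an arbitrary group of Borel
bijections. Must it be defined on all sets? Without a complete metric on
the group the Cantor scheme of Lemma \ref{cantor} is not available.

The negligible sets in Theorem \ref{main} depend on the measure, whereas
the coverings in \cite{CP} and in Remark \ref{rem} work for all measures
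at once. We do not know whether every uncountable group has a single
countable covering by sets that are negligible, with respect to
two-sided translations, for all $\sigma$-finite two-sided invariant
measures. Nor do we know whether an action as in Theorem \ref{example}
can be constructed, on some measure space, without a hypothesis on
cardinal arithmetic.

\end{document}
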